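\documentclass[twocolumn,nofootinbib,prd]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{Loss of entanglement inside the apparent horizon implies cosmic acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The entanglement between cosmological epochs has been related to dark energy by means of two-qubit states and a postulated link between \emph{negativity} and the apparent horizon. Here the link is derived from quantum field theory. For a conformal scalar or Maxwell field in the conformal vacuum, the interiors of the apparent horizon at two well separated times are independent quantum systems. Their negativity is a strictly monotonic function of one cross ratio, and its rate of change at fixed lag determines the pressure exactly. It follows that a flat universe with a matter era, in which this negativity does not increase, either stays pressureless forever or develops negative pressure, accelerates and acquires an event horizon. In the second case the total equation of state obeys an explicit upper bound tending to $-2/3$, and this value is optimal. The negativity is lost completely if and only if $w\to-1$. We also classify the flat big bang universes with constant negativity, finding an exact solution that passes from dust to acceleration. Finally, among models with dust and dark energy of constant index $-1\le w_X<-1/3$, monotonic loss of negativity selects precisely the cosmological constant with zero or negative spatial curvature.
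\end{abstract}


\maketitle

\section{Introduction}

Quantum information has become a common tool in cosmology \cite{review}. Vacuum entanglement is sensitive to the expansion \cite{vsm,rab}, so one may ask how much of the cosmic dynamics it encodes. The late acceleration is the most interesting case, since its origin is unknown.

One line of research attributes the acceleration to entanglement between different \emph{epochs} \cite{entropy,clm,cl}. Capozziello and Luongo \cite{cl} describe two epochs by a two-qubit state with constant negativity $\mathcal N$. They also require $\mathcal N$ to be largest at early times, to decrease during the expansion and to become negligible at late times. To meet these requirements they postulate $\mathcal N=1+\sigma\,dr_A/dz$, where $r_A$ is the radius of the apparent horizon, and obtain a fluid with negative pressure. Neither the state nor the postulate comes from a field theory. Moreover, for constant $\mathcal N$ the postulate makes $r_A$ linear in $z$, whereas a matter era has $r_A\propto(1+z)^{-3/2}$. It was thus left open whether the behavior of a true entanglement measure can force a matter dominated universe to accelerate.

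Two other developments are relevant. First, free massless fields are entangled between timelike separated regions \cite{hl,or}. In two dimensions the negativity of two intervals depends on a cross ratio \cite{cct}, and it has recently been computed exactly for free bosons \cite{ahrt,phj}. These results concern a fixed background and do not constrain the expansion. Second, acceleration has been inferred from horizon thermodynamics \cite{pr,ccd}. In particular, Carroll and Chatwin-Davies \cite{ccd} prove that the universe tends to de Sitter space if the generalized entropy increases \emph{to a finite maximum}. The finite maximum is essential there, because the horizon area also increases in a universe made of dust alone.

In this paper we show that, for the negativity between epochs, monotonicity by itself has dynamical consequences. We replace the postulate of \cite{cl} by the exact relations (\ref{law}) and (\ref{eos}). We then prove that any monotonic loss of negativity after a matter era forces a flat universe to have negative pressure and to accelerate, with the explicit bound (\ref{bound}). No parametrization and no assumption on the final state are needed. Complete loss turns out to be equivalent to $w\to-1$, while constant negativity is the borderline case and can be solved exactly. The monotonicity is a hypothesis, as in \cite{cl}. We prove that the $\Lambda$CDM model satisfies it and that dark energy with constant index $-1<w_X<-1/3$ does not.

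The plan is the following. In Sec.~\ref{sec2} we define the epochs as quantum systems, and in Sec.~\ref{sec3} we study their negativity. The pressure is reconstructed in Sec.~\ref{sec4}. The main result is proved in Sec.~\ref{sec5}. Constant negativity and the cosmological constant are treated in Secs.~\ref{sec6} and \ref{sec7}. Sec.~\ref{sec8} contains the conclusions and the limits of the analysis.

\section{Entanglement of cosmological epochs}\label{sec2}

Let us consider a smooth expanding Friedmann-Robertson-Walker (FRW) metric
\begin{equation}
g=a^2(\eta)\left[-d\eta^2+d\chi^2+S^2(\chi)\,d\Omega^2\right],
\end{equation}
with $S=\sin\chi,\ \chi,\ \sinh\chi$ for $k=1,0,-1$. The total density $\rho>0$ and the total pressure $\mathcal P=w\rho$ obey the Friedmann equations. We write $N=\ln a$. The apparent horizon has radius
\begin{equation}
r_A=aS(\chi_A)=\left(H^2+k/a^2\right)^{-1/2},
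\end{equation}
that is, $d\ln S/d\chi=aH$ at $\chi=\chi_A$. Differentiating this relation and using the acceleration equation, we get the velocity of the horizon,
\begin{equation}
\frac{d\chi_A}{d\eta}=y\equiv\frac{1+3w}{2}\,.
\end{equation}
For $k=0$, $y$ is the deceleration parameter $q$. \emph{Throughout the period under study we assume $-1<w<1/3$}, which means that the horizon is timelike \cite{faraoni}. This holds for any mixture of dust, radiation and non-negative vacuum energy in which dust is present. We can then set $y=\tanh\vartheta$, so that
\begin{equation}\label{rapidity}
e^{2\vartheta}=\frac{3(1+w)}{1-3w}\,.
\end{equation}

The horizon carries a natural clock. We call \emph{horizon time} $s$ its proper time in units of its radius or, equivalently, in the units set by the temperature $1/2\pi r_A$ of \cite{ck}. In terms of
\begin{equation}
u=\eta-\chi_A\,,\qquad v=\eta+\chi_A\,,
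\end{equation}
it reads $ds=\sqrt{du\,dv}/S(\chi_A)$. A prime will denote $d/ds$. We have
\begin{equation}\label{kin}
u'=Se^{-\vartheta},\quad v'=Se^{\vartheta},\quad N'=Hr_A\cosh\vartheta\,,
\end{equation}
so that $u$ and $v$ are both increasing.

By the \emph{epoch} $t$ we mean the observables of a quantum field inside the apparent horizon at cosmic time $t$. Equivalently, these are the observables in the causal diamond whose tips lie on the central worldline at the conformal times $u$ and $v$. The field is either a free, massless, conformally coupled scalar or the free Maxwell field.

Let $U=T(u)$ and $V=T(v)$, with
\begin{equation}
T(u)=2\tan\frac u2\,,\quad u\,,\quad 2\tanh\frac u2
\end{equation}
for $k=1,0,-1$. This change of null coordinates maps the FRW metric conformally into Minkowski space. For $k=1$ we consider only epochs that fit together in $-\pi<u<v<\pi$ after a shift of $\eta$. The state is the \emph{conformal vacuum} $|0\rangle$, the pullback of the Minkowski vacuum. In the new variables $ds=2\sqrt{dU\,dV}/(V-U)$.

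We use the following known description of the two fields \cite{bdl,lmpr}. The observables in the diamond are generated by independent Hermitian Gaussian fields $O_n(\zeta)$ on the segment $U<\zeta<V$ of the time axis. They transform with weight $n$ under M\"obius maps of $\zeta$, which leave the vacuum invariant, and
\begin{equation}\label{twopoint}
\langle O_n(\zeta_1)O_n(\zeta_2)\rangle=\frac{(-1)^n}{(\zeta_1-\zeta_2-i0)^{2n}}\,.
\end{equation}
The field $O_n$ describes a partial wave with $\ell=n-1$. Its multiplicity is $d_n=2n-1$, $n\ge1$, for the scalar, and $d_n=2(2n-1)$, $n\ge2$, for the Maxwell field.

The commutator that follows from Eq.~(\ref{twopoint}) vanishes for $\zeta_1\neq\zeta_2$, as the Huygens principle requires. Hence two epochs $t_1<t_2$ commute as soon as
\begin{equation}\label{indep}
v_1<u_2\,.
\end{equation}
We call such epochs \emph{independent}. They form an ordinary bipartite system, although one lies in the future of the other. In a flat matter era $u=\eta/2$, $v=3\eta/2$ and $a\propto\eta^2$, so Eq.~(\ref{indep}) means $a_2>9a_1$.

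\section{Negativity as a function of the apparent horizon}\label{sec3}

We normalize the negativity as in \cite{cl}, namely $\mathcal N=\|\hat\rho^{T_1}\|_1-1$. For a field, we choose finitely many canonical pairs, linear in the field, in each epoch, and take the supremum over all choices. By M\"obius invariance, the result depends only on the cross ratio
\begin{equation}\label{cross}
X=\frac{(U_2-U_1)(V_2-V_1)}{(V_1-U_1)(V_2-U_2)}\,,
\end{equation}
and the epochs are independent exactly when $X>1$. Thus
\begin{equation}\label{law}
\mathcal N(t_1,t_2)=\mathcal F(X)\,,
\end{equation}
where $\mathcal F$ depends on the field but not on the cosmological model. For $k=0$ we write $r\equiv\chi_A=(1+z)/H$, and
\begin{equation}
X=\frac{1}{4r_1r_2}\left[\left(\int_{z_2}^{z_1}\frac{dz}{H}\right)^2-(r_2-r_1)^2\right].
\end{equation}

We shall not need the explicit form of $\mathcal F$, but we must be able to invert it. We now prove the required properties. Positivity follows the argument of \cite{vw}, and finiteness is an elementary version of the nuclearity estimates of \cite{bdl,hs}.

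Let $f=f_1+f_2$ be a complex test function with finitely many nonzero components, where $f_i$ is supported in $(U_i,V_i)$. Let $O(f)$ be the smeared field, and define
\begin{align}
\mu(f,g)&=\tfrac12\langle\{O(f)^\dagger,O(g)\}\rangle\,,\nonumber\\
c(f,g)&=\tfrac12\langle[O(f)^\dagger,O(g)]\rangle\,,\\
b(f,g)&=c(f_2,g_2)-c(f_1,g_1)\,.\nonumber
\end{align}
Partial transposition turns $c$ into $b$. For a Gaussian state of finitely many modes one has \cite{simon,vidal}
\begin{equation}\label{product}
1+\mathcal N=\prod_j\max(1,\nu_j)\,,
\end{equation}
where $\nu_1\ge\nu_2\ge\dots$ are the eigenvalues of $b$ with respect to $\mu$. The commutator is nondegenerate in each interval, so any finite family of test functions lies in the span of finitely many canonical pairs. Therefore Eq.~(\ref{product}) also holds for the supremum, with $\nu_j$ the max-min values of $b(f,f)/\mu(f,f)$.

To prove positivity, note that
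\begin{equation}
\mu(f,f)-b(f,f)=\big\|O(f)|0\rangle\big\|^2-2c(f_2,f_2)\,.
\end{equation}
Fix $f_2$ with $c(f_2,f_2)>0$. By the Reeh-Schlieder property, the vectors $O(g)|0\rangle$ with $g$ supported in any given interval are dense in the one-particle space. We can thus choose $f_1$ so that the first term is arbitrarily small. Hence $\nu_1>1$ and $\mathcal N>0$.

To prove finiteness, map the two intervals to $|\zeta|<\delta$ and $|\zeta|>1$, where $X=(1+\delta)^2/4\delta$ and $\delta<1$. For a component of weight $n$, write
\begin{equation}
f_1(\zeta)=\delta^{n-1}g_1(\zeta/\delta)\,,\quad f_2(\zeta)=\zeta^{2n-2}g_2(1/\zeta)\,,
\end{equation}
with $g_i$ real and supported in $(-1,1)$. The form $\mu$ is invariant under M\"obius maps and reflections, so $\mu(f_i,f_i)=\mu(g_i,g_i)$. Expanding Eq.~(\ref{twopoint}), we find
\begin{align}
\mu(f_1,f_2)&=(-1)^n\sum_{j\ge0}\delta^{n+j}I_j(g_1)I_j(g_2)\,,\label{expansion}\\
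I_j(g)&=\binom{2n+j-1}{j}^{1/2}\int\zeta^jg(\zeta)\,d\zeta\,.\nonumber
\end{align}
Eq.~(\ref{expansion}) remains valid for $\delta=1$ and $g_1=g_2=g$. In that case the Cauchy-Schwarz inequality gives $\sum_jI_j(g)^2\le\mu(g,g)$, so the map $g\mapsto(I_j(g))$ is a contraction.

Now take $\mu_0(f,f)=\mu(f_1,f_1)+\mu(f_2,f_2)$ as the squared norm. Then $\mu$ is represented by $1+K$, with $K$ off-diagonal. By Eq.~(\ref{expansion}), $K$ is compact, and its eigenvalues $\pm k_i$ are dominated in order by the numbers $\delta^{n+j}$, each counted $d_n$ times. Since $b\le\mu_0$, the max-min principle gives $\nu_i\le(1-k_i)^{-1}$, and
\begin{equation}
1+\mathcal N\le\prod_{n}\prod_{j\ge0}\left(1-\delta^{n+j}\right)^{-d_n}.
\end{equation}
The product converges, and tends to $1$ for $\delta\to0$.

Finally, let us decrease $X$ by enlarging the first interval. No $\nu_j$ can decrease, and we claim that $\nu_1$ increases strictly. Since $b\le\mu_0$ and $K$ is compact, the essential spectrum of $b-\nu_1\mu$ lies at or below $1-\nu_1<0$. Thus $\nu_1$ is attained by some $f\neq0$ in the completed space. If $\nu_1$ did not change, $f$ would still be a maximizer, and $b(g,f)=\nu_1\mu(g,f)$ would hold for every $g$ supported in the added interval. For such $g$, both $b(g,f)$ and $c(g,f)$ vanish, so $(\mu\pm c)(g,f)=0$. The Reeh-Schlieder property then gives $O(f)|0\rangle=O(f)^\dagger|0\rangle=0$, which contradicts $f\neq0$.

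We conclude that \emph{$\mathcal F$ is finite, positive and strictly decreasing for $X>1$, and tends to zero for $X\to\infty$.}

\section{Reconstruction of the pressure through negativity}\label{sec4}

The negativity depends on two times. To compare early and late stages of the expansion on the same footing, we shift both epochs together, keeping the \emph{lag} $L=s_2-s_1$ fixed. We define the \emph{loss rate}
\begin{equation}\label{rate}
\gamma(t_1,t_2)=\left(\frac{\partial}{\partial s_1}+\frac{\partial}{\partial s_2}\right)\ln\mathcal F^{-1}(\mathcal N)\,.
\end{equation}
Since $\mathcal F$ is strictly decreasing, the negativity is non-increasing at fixed lag if and only if $\gamma\ge0$. This is our form of the requirement $d\mathcal N/dz>0$ of \cite{cl}.

From here to the end of Sec.~\ref{sec6} we take $k=0$. Eqs.~(\ref{kin}) and (\ref{cross}) give
\begin{align}
2\gamma={}&e^{-\vartheta_2}\frac{v_2-u_1}{u_2-u_1}-e^{\vartheta_2}\frac{u_2-v_1}{v_2-v_1}\nonumber\\
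&-e^{\vartheta_1}\frac{v_2-u_1}{v_2-v_1}+e^{-\vartheta_1}\frac{u_2-v_1}{u_2-u_1}\,.\label{gamma}
\end{align}
Let $t_1$ be a decelerating reference epoch, and drop the index of the later one. We choose the origin of conformal time so that $\eta_1=r_1/q_1$. Then
\begin{equation}\label{lambda}
v_1=\lambda u_1>0\,,\qquad \lambda\equiv e^{2\vartheta_1}=\frac{1+q_1}{1-q_1}\,,
\end{equation}
and $\lambda=3$ for dust. With $P_1(\zeta)=(\zeta-u_1)(\zeta-v_1)$, Eq.~(\ref{gamma}) becomes $2(u-u_1)(v-v_1)\gamma=M(\vartheta)$, where
\begin{align}
M(\vartheta)={}&e^{-\vartheta}P_1(v)-e^{\vartheta}P_1(u)\nonumber\\
&-2(uv-u_1v_1)\sinh\vartheta_1\,.\label{M}
\end{align}
For independent epochs $P_1(u)$ and $P_1(v)$ are positive, so $M$ decreases strictly from $+\infty$ to $-\infty$. Solving for $\vartheta$ and using Eq.~(\ref{rapidity}), we obtain
\begin{equation}\label{eos}
\frac{3(\rho+\mathcal P)}{\rho-3\mathcal P}=\left[\frac{\sqrt{B^2+P_1(u)P_1(v)}-B}{P_1(u)}\right]^2,
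\end{equation}
with
\begin{equation}
B=(uv-u_1v_1)\sinh\vartheta_1+(u-u_1)(v-v_1)\,\gamma\,.
\end{equation}
Eq.~(\ref{eos}) is an exact relation between the equation of state and the negativity, with no free parameter. At a given position of the horizon, a faster loss of entanglement corresponds to a lower $w$.

\section{Negative pressure and cosmic acceleration}\label{sec5}

Let us consider a flat universe that exists for all $t\ge t_1$. Since $d(1/H)/dt=1+q<2$, the scale factor diverges for $t\to\infty$. We impose the conditions
\begin{description}
\item[1] $q_1>0$;
\item[2] for some later epoch $t_2$ independent of $t_1$, the average of $q$ over conformal time between $t_1$ and $t_2$ is at most $q_1$;
\item[3] $\gamma(t_1,t)\ge0$ for all $t\ge t_2$.
\end{description}
Conditions 1 and 2 hold for a matter era in which $a$ grows by more than a factor of nine, whatever came before. They also hold at any decelerating time for a mixture of separately conserved fluids with positive densities and constant indices, since $q$ is then non-increasing. Only condition 3 refers to times after $t_2$.

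Set $\xi=v/u>1$. In observable terms $\xi=(H\ell+1)/(H\ell-1)$, where $\ell=a\eta$ is the particle horizon extrapolated from the reference epoch. Direct substitution in Eq.~(\ref{M}) gives the identity
\begin{multline}\label{identity}
M\!\left(\ln\frac{\xi}{\sqrt\lambda}\right)=\frac{u_1v_1}{\sqrt\lambda}\,(v-\lambda u)\\
\times\left(\frac1{u_1}+\frac1{v_1}-\frac1u-\frac1v\right),
\end{multline}
in which the last factor is positive.

Let $\vartheta_*(u,v)$ be the unique zero of $M$, a smooth function for $u,v>v_1$. Condition 3 says that
\begin{equation}\label{diffineq}
\frac{dv}{du}=e^{2\vartheta}\le e^{2\vartheta_*(u,v)}\,.
\end{equation}
By Eq.~(\ref{identity}), the line $v=\lambda u$ solves Eq.~(\ref{diffineq}) with equality. Condition 2 gives $r_2\le q_1\eta_2$, that is, $v_2\le\lambda u_2$. The comparison theorem for first order differential inequalities then yields $v\le\lambda u$ for all $t\ge t_2$. Hence the right side of Eq.~(\ref{identity}) is not positive, so $\vartheta_*\le\ln(\xi/\sqrt\lambda)$. We have proved that
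\begin{equation}\label{key}
\xi\le\lambda\,,\qquad e^{2\vartheta}\le\frac{\xi^2}{\lambda}\qquad(t\ge t_2)\,.
\end{equation}

There are two possibilities. If $\xi=\lambda$ for all $t\ge t_2$, then $w=w_1$ and $\gamma(t_1,t)=0$ forever. Otherwise $\xi_3<\lambda$ at some time $t_3\ge t_2$. A single instant with $\gamma(t_1,t)>0$ is enough to ensure this second case, which we now consider. From $du/dN=(1-q)r$, $dv/dN=(1+q)r$ and Eq.~(\ref{key}), we get
\begin{equation}\label{xiN}
\frac{d\xi}{dN}=(\xi-1)\frac{e^{2\vartheta}-\xi}{e^{2\vartheta}+1}\le-\frac{\xi(\xi-1)(\lambda-\xi)}{\xi^2+\lambda}\,.
\end{equation}
The last expression is the reciprocal of $d\ln\Phi/d\xi$, where
\begin{equation}\label{Phi}
\Phi(\xi)=\xi\left(\frac{\lambda-\xi}{\xi-1}\right)^{\frac{\lambda+1}{\lambda-1}}
\end{equation}
decreases from $\infty$ to $0$ on $1<\xi<\lambda$. Thus $\Phi(\xi)/a$ is non-decreasing for $t\ge t_3$. Defining $\xi_*(a)$ by $\Phi(\xi_*)=\Phi(\xi_3)\,a/a_3$, we have $\xi\le\xi_*$, and Eqs.~(\ref{rapidity}) and (\ref{key}) give
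\begin{equation}\label{bound}
w(a)\le\frac{\xi_*^2(a)-3\lambda}{3\left[\xi_*^2(a)+\lambda\right]}<w_1\qquad(a\ge a_3)\,.
\end{equation}
The strong energy condition is therefore violated for all
\begin{equation}\label{onset}
a>a_3\,\Phi(\sqrt\lambda)/\Phi(\xi_3)\,.
\end{equation}
Since $\xi_*\to1$, we also obtain $\limsup q\le-q_1$, or
\begin{equation}\label{late}
\limsup_{t\to\infty}w\le-\frac23-w_1\,.
\end{equation}
Finally, $d\ln r/dN=q$ shows that $r$ decays exponentially in $N$. The conformal time $\int r\,dN$ then has a finite limit $\eta_\infty$, so there is an event horizon.

This is our main result, which for $w_1=0$ reads as follows. \emph{If the negativity does not increase after a matter era, a flat universe either stays pressureless forever, or acquires a negative pressure bounded by Eq.~(\ref{bound}). In the second case it accelerates permanently from the time (\ref{onset}) at the latest, it has an event horizon, and $\limsup w\le-2/3$.} Since $d\ln(\rho a^3)/dN=-3w$, the fraction of the density in conserved dust then tends to zero. A dominant dark energy component is thus unavoidable.

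The acceleration is not an artifact of the horizon clock. Suppose that the lag is measured in redshift, so that $s$ is replaced by $N$ in Eq.~(\ref{rate}). Then $M$ is replaced by
\begin{equation}
(1-q)P_1(v)-(1+q)P_1(u)-2q_1(uv-u_1v_1)\,,
\end{equation}
which decreases with $q$. At $q=\bar q\equiv(\xi^2-2q_1\xi-1)/(\xi^2+1)$, this expression equals the right side of Eq.~(\ref{identity}) times the positive factor $2\sqrt\lambda\,(1-q_1)\xi/(\xi^2+1)$. Since $\bar q=q_1$ for $\xi=\lambda$, the same comparison gives $\xi\le\lambda$, $q\le\bar q$ and
\begin{equation}
\frac{d\xi}{dN}\le-(1-q_1)\frac{\xi(\xi-1)(\lambda-\xi)}{\xi^2+1}\,.
\end{equation}
Again, either $\xi=\lambda$ forever, or $\xi\to1$ and Eq.~(\ref{late}) holds.

Let us return to the horizon clock and determine the final state. We consider the accelerating case, and now assume $\gamma\ge0$ for \emph{all} independent pairs from $t_1$ onward. Put
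\begin{equation}
\tilde u=\eta_\infty-u\,,\quad\tilde v=\eta_\infty-v\,,\quad Z=\tilde u/\tilde v>1\,.
\end{equation}
Apply Eq.~(\ref{gamma}) to a pair $(t_i,t_f)$, and let $t_f\to\infty$ at fixed $t_i$. The first two fractions tend to $1$, and the last two terms tend to $-2\sinh(\vartheta_i+\ln Z_i)$. Hence
\begin{equation}\label{varphi}
\limsup_{t\to\infty}\vartheta\le-\varphi\,,\qquad\varphi\equiv\sup_{t\ge t_1}(\vartheta+\ln Z)>0\,.
\end{equation}
If $\varphi=\infty$, then $w\to-1$.

Suppose instead that $\varphi$ is finite. We have
\begin{equation}
\frac{d\tilde v}{d\tilde u}=e^{2\vartheta}\,,\qquad\frac{d(1/\tilde v)}{d(1/\tilde u)}=Z^2e^{2\vartheta}\le e^{2\varphi}\,.
\end{equation}
Since $\tilde u,\tilde v\to0$, the first relation gives $\liminf Z\ge\exp(-2\limsup\vartheta)\ge e^{2\varphi}$, and the second gives $\limsup Z\le e^{2\varphi}$. Thus $Z\to e^{2\varphi}$ and $\limsup\vartheta=-\varphi$, so $w$ does not tend to $-1$. At late times $\vartheta<0$ and $r\le C\tilde v$ for some constant $C$, whence $|d\ln\tilde v/ds|\le C$. For a pair with fixed lag $L$ it follows that
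\begin{equation}
X\le\frac{\tilde u_i\tilde v_i}{(\tilde u_i-\tilde v_i)(\tilde u_f-\tilde v_f)}\le\frac{Z_i\,e^{CL}}{(Z_i-1)(Z_f-1)}\,,
\end{equation}
which is bounded. The negativity then cannot tend to zero.

Conversely, let $w\to-1$, and let $L$ be any lag shorter than the horizon time remaining after $t_1$. If $s$ has a finite limit, then $t_i$ tends to a finite time while $r_f\to0$, and $X\to\infty$. If $s\to\infty$, we use $r'=r\sinh\vartheta$, which gives $(1/r)'\ge e^{-\vartheta}/4r$ at late times. Let $\bar r$ be the value of $r$ in the middle of the lag. On its first half, the Cauchy-Schwarz inequality gives
\begin{equation}
\frac{L^2}{4}\le\int re^{\vartheta}ds\int\frac{e^{-\vartheta}}{r}ds\le\frac{4(v_f-v_i)}{\bar r}\,.
\end{equation}
Moreover $u_f-u_i\ge2(r_i-r_f)$, so that
\begin{equation}
X\ge\frac{L^2}{32}\left(1-\frac{r_f}{r_i}\right)\frac{\bar r}{r_f}\,.
\end{equation}
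This diverges, because $(\ln r)'\to-\infty$. Therefore \emph{the epochs at a fixed lag are eventually independent, with negativity tending to zero, if and only if $w\to-1$.}

\section{Cosmologies with constant negativity}\label{sec6}

The negativity of the two-qubit state of \cite{cl} is constant in time. Let us find all the flat universes with this property that start from a big bang, where $\eta\to0$, $r\to0$ and $q\to q_0\in(0,1)$. We need not choose a clock here. We only ask that, for \emph{some} smooth time coordinate $\tau$, the negativity of independent epochs depend on $\tau_2-\tau_1$ alone.

It is convenient to represent a diamond by a point of a hyperboloid, as in the kinematic space of \cite{czech,deboer}. We define
\begin{equation}
Y=(Y^0,Y^1,Y^2)=\frac1r\,(1,\eta,uv)\,,
\end{equation}
and use the scalar product associated with $(Y^1)^2-Y^0Y^2$. Then $Y\cdot Y=1$, $Y'\cdot Y'=1$ and $Y_1\cdot Y_2=1-2X$. Since $\mathcal F$ is injective, our requirement becomes
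\begin{equation}\label{stat}
\dot Y_1\cdot Y_2+Y_1\cdot\dot Y_2=0
\end{equation}
for all independent pairs, where a dot denotes $d/d\tau$.

Near the big bang $uv\simeq(1-q_0^2)\eta^2$, so the functions $1$, $\eta$ and $uv$ are linearly independent on every interval $0<\eta<\epsilon$. There are thus three arbitrarily early epochs whose vectors form a basis. Taking them as $Y_1$ in Eq.~(\ref{stat}), we get $\dot Y=AY$, with a constant matrix $A$, at all later epochs independent of the three. As the three epochs are moved back, this range eventually contains a fixed basis, so $A$ no longer changes. Hence $\dot Y=AY$ at all times.

It follows that $Y$ is analytic in $\tau$ and spans $\mathbb R^3$ on every interval. Eq.~(\ref{stat}) then shows that $A$ is antisymmetric for the scalar product. In particular $\dot Y\cdot\dot Y=(ds/d\tau)^2$ is constant, so \emph{the clock is necessarily the horizon time}, up to units and origin.

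The antisymmetric matrices are the generators of the M\"obius maps acting on $u$ and $v$ together. Thus $u'=Q(u)$ and $v'=Q(v)$ for one polynomial $Q$ of degree at most two. At the big bang, Eq.~(\ref{kin}) gives $u'/u\to\sinh\vartheta_0$, so that $Q(\zeta)=\zeta(1-c_0\zeta)\sinh\vartheta_0$ with $c_0$ constant. Both $1/u-c_0$ and $1/v-c_0$ are then proportional to $\exp(-s\sinh\vartheta_0)$, and
\begin{equation}\label{orbit}
\frac1u-c_0=\lambda\left(\frac1v-c_0\right),\qquad\lambda=\frac{1+q_0}{1-q_0}\,.
\end{equation}
Conversely, each of these curves is a M\"obius orbit and has constant negativity. Eq.~(\ref{orbit}) implies
\begin{equation}
e^{2\vartheta}=\frac{\xi^2}{\lambda}\,,\qquad\xi=\lambda-(\lambda-1)c_0v\,.
\end{equation}

This completes the classification. For $c_0=0$ the expansion is a power law, and for $c_0<0$ the index $w$ increases. For $c_0>0$, Eq.~(\ref{xiN}) is an equality, so $a\propto\Phi(\xi)$ and $H=1/ar$. With a pressureless beginning, the last case gives
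\begin{equation}\label{exact}
\begin{gathered}
a\propto\frac{\xi(3-\xi)^2}{(\xi-1)^2}\,,\qquad H\propto\frac{\xi-1}{(3-\xi)^3}\,,\\
w=\frac{\xi^2-9}{3(\xi^2+3)}\,,
\end{gathered}
\end{equation}
where $\xi$ runs from $3$ to $1$. \emph{Up to scale, this is the only flat universe with constant negativity that starts as dust and later has negative pressure.} It begins to accelerate at $\xi=\sqrt3$ and ends with $w=-2/3$. The history envisaged in \cite{cl} is thus realized exactly. Its transition is slow, however: the jerk parameter at $q=0$ is $2/\sqrt3-1\simeq0.15$, against $1$ for flat $\Lambda$CDM. We regard it as a limiting case and do not claim that it fits the data.

These solutions also show that Eq.~(\ref{late}) is optimal. Take $c_0>0$ and $q_0$ slightly larger than a given $q_1$, and let $t_1$ be the time at which $q=q_1$. Conditions 1--3 hold, because $q$ decreases and $\gamma=0$. The final value of $q$ is $-q_0$, which is as close to $-q_1$ as we like.

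\section{Negativity and the cosmological constant}\label{sec7}

We finally ask which standard models satisfy $\gamma\ge0$, allowing any spatial curvature. Put $m=(U+V)/2$, $R=(V-U)/2$ and $e^{2\Theta}=dV/dU$, so that $m'=R\cosh\Theta$ and $R'=R\sinh\Theta$. We define
\begin{equation}\label{kappa}
\kappa\equiv\cosh\Theta-\Theta'=Hr_A\cosh\vartheta\left(1-\frac{d\vartheta}{dN}\right).
\end{equation}
The second form is immediate for $k=0$. For $k=1$ it follows from $e^{\Theta}=e^{\vartheta}\cos(u/2)/\cos(v/2)$, Eq.~(\ref{kin}) and $Hr_A=\cos\chi_A$. For $k=-1$ the cosines are replaced by hyperbolic cosines.

The loss rate is governed by $\kappa'$. To show this, we adapt the idea of the classical proof of the four-vertex theorem \cite{docarmo}. Consider the polynomials $P_s(\zeta)=(\zeta-U)(\zeta-V)$ and
\begin{equation}
Q_s(\zeta)=R\cosh\Theta+(\zeta-m)\sinh\Theta+\frac{\Theta'}{2R}P_s(\zeta)\,.
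\end{equation}
They satisfy $Q_s(U)=U'$ and $Q_s(V)=V'$, and differentiation at fixed $\zeta$ gives
\begin{equation}\label{dQ}
\partial_sQ_s=-\frac{\kappa'}{2R}\,P_s\,.
\end{equation}
The cross ratio does not change when all four points move along the M\"obius vector field $Q_{s_1}$. Subtracting this motion, we get $\gamma=\mathcal D[Q_{s_2}-Q_{s_1}]$, where
\begin{equation}
\mathcal D[Q]=\frac{Q(U_2)P_{s_1}(V_2)-Q(V_2)P_{s_1}(U_2)}{\Delta U\,\Delta V\,(V_2-U_2)}\,,
\end{equation}
with $\Delta U=U_2-U_1$ and $\Delta V=V_2-V_1$.

Regard $p=UV$ as a function of $m$, and let
\begin{equation}
h=\frac{(m_2-m)p_1+(m-m_1)p_2}{m_2-m_1}-p
\end{equation}
be the height of the chord above its graph. At $\zeta=U_2$ and $\zeta=V_2$ one has $P_s(\zeta)=2(m_2-m)\zeta+p-p_2$. This gives $\mathcal D[P_s]=-2(m_2-m_1)h/(\Delta U\Delta V)$, and Eq.~(\ref{dQ}) yields the balance law
\begin{equation}\label{balance}
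\gamma=\left(\frac1{\Delta U}+\frac1{\Delta V}\right)\int_{s_1}^{s_2}\frac{h\,\kappa'}{2R}\,ds\,.
\end{equation}
Since $d^2p/dm^2=2\kappa/\cosh^3\Theta$, we have $h>0$ between the two epochs if $\kappa>0$ there. Hence \emph{the negativity decreases during any period in which $\kappa$ is positive and increasing, and increases during any period in which $\kappa$ is positive and decreasing.} Below we also use
\begin{equation}\label{curv}
\frac{d\ln(Hr_A)}{dN}=y\,\Omega_k\,,\qquad\Omega_k=-\frac{k}{a^2H^2}<1\,.
\end{equation}

Let us first take dust, radiation and a positive cosmological constant, and define
\begin{equation}
\alpha=\frac{2\rho_r}{4\rho_r+3\rho_m}\,,\qquad\beta=\frac{6\rho_\Lambda}{\rho_m+4\rho_\Lambda}\,,
\end{equation}
together with $\Sigma=\alpha+\beta\in(0,2)$ and $D=\beta-\alpha$. Eq.~(\ref{rapidity}) reads $e^{2\vartheta}=(4\rho_r+3\rho_m)/(\rho_m+4\rho_\Lambda)$, from which
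\begin{equation}
\begin{gathered}
y=\frac{1-D}{2-\Sigma}\,,\qquad\frac{d\vartheta}{dN}=-\Sigma\,,\\
\frac{d\Sigma}{dN}=\Sigma+2D(1-\Sigma)\,.
\end{gathered}
\end{equation}
Thus $\kappa=Hr_A(1+\Sigma)\cosh\vartheta>0$, and
\begin{align}
\frac{d\ln\kappa}{dN}&=y\,\Omega_k+\frac{W}{(1+\Sigma)(2-\Sigma)}\,,\\
W&=\Sigma(1-2\Sigma)+D\,(4-5\Sigma+3\Sigma^2)\,.\label{W}
\end{align}
Suppose that $k\le0$ and that
\begin{equation}\label{radiation}
5\,\frac{\rho_r}{\rho_\Lambda}+8\,\frac{\rho_r}{\rho_m}\le9\,.
\end{equation}
This inequality persists once it holds, and is equivalent to $D\ge2\Sigma/3$. The coefficient of $D$ in $W$ is positive, so
\begin{equation}
W\ge\frac\Sigma3\left(6\Sigma^2-16\Sigma+11\right)>0\,.
\end{equation}
This proves $\kappa'>0$ when $y\ge0$. When $y<0$ we have $D>1$ and $y\Omega_k>y$, and $\kappa'>0$ follows from
\begin{align}
W+(1-D)(1+\Sigma)&=1+2\Sigma-2\Sigma^2+3D(1-\Sigma)^2\nonumber\\
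&\ge(2-\Sigma)^2>0\,.
\end{align}
Therefore $\gamma>0$ for all independent pairs in the period (\ref{radiation}). Without radiation this is the entire history. For the indicative present values $\Omega_m=0.3$, $\Omega_\Lambda=0.7$ and $\Omega_r=9\times10^{-5}$, the period includes $z\le9$ and the whole future.

Next, take dust and a dark energy of positive density and constant index $-1\le w_X<-1/3$, in a universe that expands forever from a big bang. With $y_\infty=(1+3w_X)/2$, one finds $dy/dN=-(1-2y)(y-y_\infty)<0$. Hence $\kappa=Hr_A\,\kappa_0(y)$, where
\begin{equation}
\kappa_0(y)=\frac{1-y^2+(1-2y)(y-y_\infty)}{(1-y^2)^{3/2}}>0\,.
\end{equation}
If $k=1$, the term (\ref{curv}) is negative and of order $a$ at early times, while $d\ln\kappa_0/dN=O(a^{-3w_X})$ is smaller. Thus $\kappa'<0$ for small $a$. If $k\le0$ and $w_X>-1$, we use
\begin{equation}
\left.\frac{d\ln\kappa_0}{dy}\right|_{y_\infty}=\frac{1}{1+y_\infty}>0\,.
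\end{equation}
Then $\kappa_0$ decreases at late times, and the term (\ref{curv}) is not positive. Thus $\kappa'<0$ for large $a$. Both periods contain independent pairs, because $\chi_A\to0$ at both ends of the history. For those pairs $\gamma<0$.

We conclude that, \emph{in this family of models, the negativity never increases if and only if $w_X=-1$ and $k\le0$.} In flat $\Lambda$CDM, for any lag $L>\sqrt3\ln3$, it falls strictly from the matter era value $\mathcal F\big(3\sinh^2(L/2\sqrt3)\big)$ to zero. This is the qualitative behavior required in \cite{cl}.

\begin{table*}
\caption{Behavior of the negativity at fixed lag, without radiation.}
\label{tab}
\begin{tabular}{l|l|c}
\hline\hline
Model & Negativity & Final $w$\\
\hline
Flat, dust only & constant & $0$\\
Flat, Eq.~(\ref{exact}) & constant & $-2/3$\\
Flat or open $\Lambda$CDM & strictly decreasing & $-1$\\
Flat or open, $-1<w_X<-1/3\quad$ & increasing at late times & $w_X$\\
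Closed, $-1\le w_X<-1/3$ & increasing at early times$\quad$ & $w_X$\\
Open, dust only & strictly decreasing & $0$\\
\hline\hline
\end{tabular}
\end{table*}

The results are collected in Tab.~\ref{tab}. The last line follows from $\kappa=(2/\sqrt3)\cosh\chi_A$. It shows that the flatness assumed in Sec.~\ref{sec5} cannot simply be dropped, since negative curvature also removes entanglement.

\section{Discussion and Conclusions}\label{sec8}

We have given a field theoretic meaning to the entanglement between epochs inside the apparent horizon, and derived its relation to the pressure. The qualitative requirements of \cite{cl} then have precise consequences, with no phenomenological parametrization. In a flat universe with a matter era, a monotonic loss of negativity implies negative pressure, acceleration and an event horizon. A complete loss is equivalent to $w\to-1$. Constant negativity allows the exact transition (\ref{exact}), whose final value $-2/3$ is the optimal bound. Among dark energy models with constant index $-1\le w_X<-1/3$, monotonic loss singles out the cosmological constant.

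In contrast with the entropy arguments of \cite{pr,ccd}, acceleration follows here without assuming that any quantity saturates, and the equation of state is bounded at finite times. The two approaches have different hypotheses, however. The theorem of \cite{ccd} also covers Bianchi I models and gives a constant limit of $H$, which $w\to-1$ alone does not imply.

Some limits should be stated. The field is a probe in the conformal vacuum. We do not claim that its stress tensor is the dark energy, and the photons of the microwave background are in a different state. The results fix neither the magnitude of the dark energy density nor its microscopic nature. Finally, $\gamma\ge0$ is a hypothesis about the late universe and is not a general law. Indeed, for a flat mixture of radiation and dust, Eq.~(\ref{W}) gives $W=-3\Sigma(1-\Sigma+\Sigma^2)<0$, so the negativity grows while matter takes over from radiation. Whether its later decrease has a dynamical explanation, and whether the results survive anisotropy and inhomogeneity, remain open questions.

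\begin{thebibliography}{99}

\bibitem{review}
A. Belfiglio, O. Luongo, S. Mancini, \emph{Quantum entanglement in cosmology}, arXiv:2506.03841, (2025).

\bibitem{vsm}
G. Ver Steeg, N. C. Menicucci, Phys. Rev. D, 79, 044027, (2009).

\bibitem{rab}
P. Ribes-Metidieri, I. Agullo, B. Bonga, arXiv:2511.17382, (2025).

\bibitem{entropy}
S. Capozziello, O. Luongo, Entropy, 13, 528, (2011).

\bibitem{clm}
S. Capozziello, O. Luongo, S. Mancini, Phys. Lett. A, 377, 1061, (2013).

\bibitem{cl}
S. Capozziello, O. Luongo, \emph{Entanglement inside the cosmological apparent horizon}, arXiv:1405.7834, (2014).

\bibitem{hl}
P. D. Hislop, R. Longo, Commun. Math. Phys., 84, 71, (1982).

\bibitem{or}
S. J. Olson, T. C. Ralph, Phys. Rev. Lett., 106, 110404, (2011).

\bibitem{cct}
P. Calabrese, J. Cardy, E. Tonni, Phys. Rev. Lett., 109, 130502, (2012).

\bibitem{ahrt}
M. Arias, M. Huerta, A. Rotaru, E. Tonni, arXiv:2601.04995, (2026).

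\bibitem{phj}
J. Pye, A. Hingane, R. H. Jonsson, arXiv:2605.23824, (2026); arXiv:2606.30231, (2026).

\bibitem{pr}
D. Pav\'on, N. Radicella, Gen. Rel. Grav., 45, 63, (2013).

\bibitem{ccd}
S. M. Carroll, A. Chatwin-Davies, Phys. Rev. D, 97, 046012, (2018), arXiv:1703.09241.

\bibitem{faraoni}
V. Faraoni, Phys. Rev. D, 84, 024003, (2011).

\bibitem{ck}
R. G. Cai, S. P. Kim, JHEP, 0502, 050, (2005).

\bibitem{bdl}
D. Buchholz, C. D'Antoni, R. Longo, Commun. Math. Phys., 270, 267, (2007), arXiv:math-ph/0603083; for the scalar field see Sec.~8.2.

\bibitem{lmpr}
R. Longo, V. Morinelli, F. Preta, K.-H. Rehren, \emph{Split property for free massless finite helicity fields}, arXiv:1806.04967, (2018), Sec.~4.

\bibitem{vw}
R. Verch, R. F. Werner, Rev. Math. Phys., 17, 545, (2005).

\bibitem{hs}
S. Hollands, K. Sanders, \emph{Entanglement measures and their properties in quantum field theory}, arXiv:1702.04924, (2017).

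\bibitem{simon}
R. Simon, Phys. Rev. Lett., 84, 2726, (2000).

\bibitem{vidal}
G. Vidal, R. F. Werner, Phys. Rev. A, 65, 032314, (2002).

\bibitem{czech}
B. Czech, L. Lamprou, S. McCandlish, J. Sully, JHEP, 1510, 175, (2015).

\bibitem{deboer}
J. de Boer, F. M. Haehl, M. P. Heller, R. C. Myers, JHEP, 1608, 162, (2016).

\bibitem{docarmo}
M. P. do Carmo, \emph{Differential Geometry of Curves and Surfaces}, Prentice-Hall, (1976), Sec.~1-7.

\end{thebibliography}
\end{document}
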